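# Alexander polynomials do not determine the link Floer homology of L-space links

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $n\ge 4$ we construct two $n$-component L-space links in $S^3$ with the same $H$-function and different link Floer homology. This answers a question left open by Gorsky and Némethi. They showed that the $H$-function determines $HFL^-$ when $n\le 3$, so our range is optimal for $HFL^-$. It follows that Chen, Zemke and Zhou's computation of the link Floer complex of a 2-component L-space link from Alexander polynomials has no extension to four or more components. We first find a mutant pair of 6-component L-space links with different Thurston norms, and then remove two components using the link surgery formula.

## 1. Introduction

Ozsváth and Szabó [OS08a] associate to an $n$-component link $L\subset S^3$ a free chain complex $\mathcal{CFL}(L)$ over
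$$R_n=\mathbb F[W_1,Z_1,\dots,W_n,Z_n],\qquad \mathbb F=\mathbb Z/2 .$$
Its homology is denoted $\mathcal{HFL}(L)$. Setting every $Z_i$ to zero before taking homology gives $HFL^-(L)$, and setting every variable to zero gives $\widehat{HFL}(L)$. All of these carry an $n$-component Alexander grading. Our links are ordered and oriented.

**Definition 1.1.** A rational homology sphere $Y$ is an *L-space* if $\dim\widehat{HF}(Y)=|H_1(Y)|$. A link in $S^3$ is an *L-space link* if every integral surgery with sufficiently positive coefficients is an L-space.

For an L-space link, the module $\mathcal{HFL}(L)$ is encoded by an integer-valued function $H_L$ of the Alexander grading. Given the linking numbers, $H_L$ carries the same information as the Alexander polynomials of $L$ and its sublinks [GN15]. We study whether these polynomials also determine the other versions of link Floer homology.

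### 1.1. Formality and the $H$-function

The complex $\mathcal{CFL}(L)$ is *formal* if it is quasi-isomorphic to its homology over $R_n$. A formal complex of an L-space link is determined by $H_L$. Formality holds for L-space knots by Ozsváth and Szabó [OS05], for plumbed L-space links by Borodzik, Liu and Zemke [BLZ22], and for 2-component L-space links by Chen, Zemke and Zhou [CZZ24, Theorem 1.2].

Hendricks, Stoffregen and Zemke [HSZ26] recently proved that the complex of the Borromean rings is not formal. They describe it as a deformation of a free resolution of its homology. Their work leaves open whether the deformation is always determined by $H_L$. Gorsky and Némethi had earlier noted that it was unknown whether Alexander polynomials determine the link Floer homology of an L-space link [GN15, Section 1.5]. We show that the answer to both questions is negative.

**Theorem 1.2.** *For every $n\ge4$ there are non-split $n$-component L-space links $L,L'\subset S^3$, with the same linking numbers, such that:*

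1. *$H_L=H_{L'}$. In particular $\mathcal{HFL}(L)\cong\mathcal{HFL}(L')$, and corresponding sublinks have the same Alexander polynomials.*
2. *There is an Alexander grading $s$ with $HFL^-(L,s)=0$ and $HFL^-(L',s)\neq0$.*
3. *$\widehat{HFL}(L)$ and $\widehat{HFL}(L')$ are not isomorphic as Alexander graded vector spaces.*

Gorsky and Némethi construct a spectral sequence converging to $HFL^-(L,s)$, whose $E^2$ page is a lattice homology group depending only on $H_L$. They prove that it collapses at $E^2$ for algebraic links, and for all L-space links with at most three components [GN15, Theorems 1.5.1 and 1.5.2]. Combining this with Theorem 1.2 gives the exact range.

**Corollary 1.3.** *Each of the following holds for all $n$-component L-space links in $S^3$ if and only if $n\le 3$.*

1. *The linking numbers and the Alexander polynomials of the sublinks determine the graded vector space $HFL^-$.*
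2. *The Gorsky–Némethi spectral sequence collapses at $E^2$.*

For the full complex, one value of $n$ remains, and we do not settle it.

**Question 1.4.** Does $H_L$ determine $\mathcal{CFL}(L)$ when $L$ is a 3-component L-space link?

### 1.2. The Thurston norm

B. Liu [Liu19] proved that Alexander polynomials determine the Thurston norm of a 2-component L-space link. Our first step is to show that this fails with more components.

**Theorem 1.5.** *There are 6-component L-space links $L_6$ and $L_6'$, with the same linking numbers and the same $H$-function, for which the class $(0,0,1,1,1,1)$ has Thurston norm $2$ and $4$, respectively.*

These links are mutants. They are modeled on the Kinoshita–Terasaka and Conway knots, which are distinguished by genus [Gab86] and by knot Floer homology [OS04]. We verify the L-space condition by blowing down unknotted components, as in [Liu17], [Ago23] and [CZZ24, Section 6.6].

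### 1.3. Removing components

In Section 4 we describe a surgery which removes one component of a link and retains a prescribed Floer group. Applying it twice to $L_6$ and $L_6'$ gives the 4-component links of Theorem 1.2. The links $L_6$ and $L_6'$ differ only in the order and orientation of their components. The 4-component links are distinct even when order and orientation are ignored; see Remark 5.4.

## 2. Heegaard Floer background

### 2.1. Link Floer homology

Let $L=K_1\cup\dots\cup K_n$. The Alexander grading $A=(A_1,\dots,A_n)$ takes values in
$$\mathbb H(L)=\prod_i\Big(\mathbb Z+\tfrac12\operatorname{lk}(K_i,L\setminus K_i)\Big).$$
Write $\delta_i$ for the $i$-th basis vector, so that $A(Z_i)=\delta_i$ and $A(W_i)=-\delta_i$. The summand in grading $s$ is $\mathcal{CFL}(L,s)$. We often index variables and coordinates by the components themselves.

We use a reduced model of $\mathcal{CFL}(L)$, meaning one whose differential vanishes modulo the variables. The elements of a homogeneous $R_n$-basis are called *generators*. They correspond to a basis of $\widehat{HFL}(L)$.

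We need the following standard facts; see [OS08a], [MO10] and [CZZ24, Section 4].

- **(H1)** The maps $U_i=W_iZ_i$ are homotopic to one another, by $R_n$-linear homotopies preserving $A$.
- **(H2)** Suppose $n\geq2$. Invert $Z_i$ and fix the value of $A_i$. The result is homotopy equivalent to $\mathcal{CFL}(L\setminus K_i)$ over the remaining variables, and the coordinate $s_j$ becomes $s_j-\frac12\operatorname{lk}(K_i,K_j)$. The same holds after inverting $W_i$, with $s_j$ becoming $s_j+\frac12\operatorname{lk}(K_i,K_j)$.
- **(H3)** For $n\ge2$, the Euler characteristic of $\widehat{HFL}(L)$ is $\pm\Delta_L\prod_i(t_i^{1/2}-t_i^{-1/2})$, where $\Delta_L$ is the symmetrized Alexander polynomial.
- **(H4)** The support of $\widehat{HFL}$ is symmetric under $s\mapsto-s$. The group is unchanged by reversing every component, and it takes connected sums to tensor products.

For $h\in\mathbb Z^n$, let $x_L(h)$ be the Thurston norm of the class in the link exterior which meets the $i$-th meridian algebraically $h_i$ times.

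**Theorem 2.1** ([OS08b, Theorem 1.1]). *If no component of $L$ is a split unknot, then*
$$2\max\{h\cdot s:\widehat{HFL}(L,s)\ne0\}=x_L(h)+\sum_i|h_i|.$$

We will also set the variables to zero on only some of the components.

**Definition 2.2.** Suppose $L$ has a distinguished non-empty sublink $K$. Let $G^-(L,s)$ be the homology in grading $s$ of $\mathcal{CFL}(L)/(Z_i:K_i\subset K)$. Define $\widehat G(L,s)$ similarly, using the ideal $(W_i,Z_i:K_i\subset K)$. We write $G^\circ$ for either version.

When $K=L$, these groups are $HFL^-$ and $\widehat{HFL}$. By (H1), every $U_i$ acts as zero on $G^\circ(L,s)$. Hence the groups are finite dimensional, and completing with respect to the $U_i$ does not change them.

### 2.2. Alexander polynomials

Let $J\cup F$ be a link, and suppose a Dehn filling of the components of $F$ yields $S^3$. Let $J^*$ be the image of $J$, and let $\varphi$ be the induced map between the first homology groups of the exteriors, written multiplicatively. If the classes $\gamma_k$ of the cores of the filling tori are non-trivial, then
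$$\varphi(\Delta_{J\cup F})\doteq\Delta_{J^*}\prod_k(\gamma_k-1).\tag{2.1}$$
Here $\doteq$ is equality up to a signed monomial. If $J$ is a knot, $\Delta_{J^*}$ is replaced by $\Delta_{J^*}/(t-1)$. This is the gluing formula for torsion [Tur02, Chapter VII]. For meridional fillings it is the Torres formula.

**Lemma 2.3.** *Let $C$ be an unknot bounding a disk which meets a link $J$ transversely in two points, on different components. Let $J^+$ be the image of $J$ under $+1$ surgery on $C$. Then $\Delta_{J\cup C}$ modulo $2$ is determined by $\Delta_J$ and $\Delta_{J^+}$ modulo $2$, together with the linking numbers of $C$.*

*Proof.* Let $t$ be the variable of $C$. We claim that $\Delta_{J\cup C}=\alpha t^{1/2}+\beta t^{-1/2}$, with $\alpha$ and $\beta$ independent of $t$. If the link is split, the polynomial vanishes. Otherwise Theorem 2.1, applied to the twice punctured disk, shows that every generator has $A_C\in\{-1,0,1\}$, and the claim follows from (H3).

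Let $T\neq1$ be the class of the longitude of $C$. The fillings $\infty$ and $+1$ send $t$ to $1$ and $T^{-1}$, and in each case the core has class $T^{\pm1}$. Since the polynomials are symmetrized, (2.1) gives, modulo $2$,
$$\alpha+\beta=(T^{1/2}+T^{-1/2})\Delta_J,\qquad \alpha T^{-1/2}+\beta T^{1/2}=(T^{1/2}+T^{-1/2})\Delta_{J^+}.$$
This system has non-zero determinant, so it determines $\alpha$ and $\beta$ modulo $2$. $\square$

### 2.3. L-space links

If $L$ is an L-space link, then $\mathcal{HFL}(L,s)\cong\mathbb F[U]$, with generator in Maslov grading $-2H_L(s)$. The function $H_L$ vanishes when all coordinates are large, and
$$H_L(s-\delta_i)-H_L(s)\in\{0,1\}.\tag{2.2}$$
By [GN15, Theorem 2.2.11], $H_L(s)$ is a signed sum of coefficients of the Alexander polynomials of the sublinks of $L$, with $\Delta/(1-t^{-1})$ used for knots. The range of summation depends only on $s$ and the linking numbers.

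The *linking graph* of $L$ has a vertex for each component, and an edge for each non-zero linking number.

**Lemma 2.4.** *Let $L$ and $L'$ be L-space links with the same linking numbers and connected linking graph. If $\Delta_L\equiv\Delta_{L'}$ modulo $2$, then $H_L=H_{L'}$.*

*Proof.* Given a non-empty sublink, delete the other components in order of decreasing distance from it in the linking graph. Each deleted component links some remaining component. By (2.1), corresponding sublinks of $L$ and $L'$ have the same Alexander polynomial modulo $2$. Hence $H_L\equiv H_{L'}$ modulo $2$. By (2.2) the two functions have the same successive differences, and both vanish when all coordinates are large. $\square$

We use the surgery exact triangle in the following familiar form.

**Lemma 2.5.** *Let $F$ be a framed link, possibly empty, and let $K_1\cup\dots\cup K_n$ be a link in its complement. Fix integers $k_i$. For $r_i\in\mathbb Q\cup\{\infty\}$ with $k_i\le r_i\le\infty$, let $Y(r)$ be the result of surgery on $F$ and $r_i$ surgery on each $K_i$. Suppose that every $Y(r)$ is a rational homology sphere, and that $Y(r)$ is an L-space whenever all $r_i\in\{k_i,\infty\}$. Then every $Y(r)$ is an L-space.*

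*Proof.* Varying one coordinate at a time, we may assume $n=1$. The order of $H_1(Y(u/v))$ is the absolute value of an integral linear function of $(u,v)$. This function has constant sign on the cone spanned by $(k_1,1)$ and $(1,0)$, so the order is additive under Farey sums there. By [OS05, Proposition 2.1], the Farey sum of two adjacent L-space slopes in this cone is an L-space slope. Every slope in $(k_1,\infty)$ arises from $k_1$ and $\infty$ by iterating such sums. $\square$

### 2.4. The link surgery formula

We need Manolescu and Ozsváth's surgery formula [MO10], in the version for sublinks proved by Zemke [Zem23, Section 1.4 and Theorem 10.8]. The description below is reviewed in [CZZ24, Sections 4.3, 4.4 and 4.8].

**Theorem 2.6.** *Let $J\cup F$ be a link, and give $F$ an integral framing whose surgery is $S^3$. Let $J^*$ be the image of $J$. For each component $k$ of $F$, let $\Lambda_k\in H_1(S^3\setminus(J\cup F))$ be the class of its framed longitude. After completion, $\mathcal{CFL}(J^*)$ is homotopy equivalent to a hypercube of chain complexes*
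$$\bigoplus_{\varepsilon\in\{0,1\}^{|F|}}\ \prod_{u\in\mathbb H(J\cup F)}\mathcal C_\varepsilon(u)$$
*with the following properties. All maps and equivalences are linear over the variables of $J$.*

1. *$\mathcal C_\varepsilon(u)$ is equivalent to the completed grading $u$ part of $\mathcal{CFL}(J\cup F)$, with $Z_k$ inverted whenever $\varepsilon_k=1$.*
2. *Each term of the differential from $\varepsilon$ to $\varepsilon'$ shifts $u$ by $\sum_{k\in I}\Lambda_k$, for some $I\subset\{k:\varepsilon_k<\varepsilon'_k\}$.*
3. *The edge map in direction $k$ is $v_k+h_k$. The map $v_k$ preserves $u$, and $h_k$ shifts $u$ by $\Lambda_k$. Up to homotopy equivalences, $v_k$ is localization at $Z_k$ and $h_k$ is localization at $W_k$.*
4. *The Alexander gradings of $J^*$ correspond to the cosets in $\mathbb H(J\cup F)$ of the lattice spanned by the $\Lambda_k$. The correspondence depends only on the linking numbers and framings.*

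## 3. 6-component L-space links

In this section we prove Theorem 1.5.

### 3.1. The links $L_6$ and $L_6'$

We use Conway's notation for tangles. Let $[k]$ consist of $k$ right-handed horizontal half twists. The tangle $T+T'$ has $T$ to the left of $T'$, and $T*T'$ has $T$ above $T'$. Write $N(T)$ for the numerator closure, and $N(r)$ for the closure of the rational tangle with fraction $r$. Thus $N(k)$ is the torus link $T(2,k)$. If $T$ has fraction $r$, then $T+[k]$ has fraction $r+k$, and $T*[1]$ has fraction $r/(r+1)$.

Let $Q$ be the crossing $[-1]$, together with a circle around its two lower strands. The circle bounds a horizontal disk, perpendicular to the page, which meets the strands just below the crossing. Deleting the circle leaves $[-1]$. Performing $+1$ surgery on it adds a left-handed vertical full twist, and leaves $[1]$.

Take four copies of $Q$ and form the link
$$N\Big((Q_1+Q_2)+\big((Q_3+Q_4)*[1]\big)\Big).\tag{3.1}$$
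Besides the four circles, it has two components. Let $a$ be the one containing the upper closing arc, and let $b$ be the one containing the lower closing arc.

The four disks $D_1,\dots,D_4$ lie in a common horizontal sphere $S\subset S^3$, which meets $a\cup b$ only inside the disks. Orient $S$, and orient $C_i=\partial D_i$ accordingly. Following the strands, we see that $a$ and $b$ may be oriented so that their linking numbers with $(C_1,C_2,C_3,C_4)$ are
$$\ell_a=(1,-1,1,-1),\qquad \ell_b=(-1,1,1,-1).\tag{3.2}$$
All other linking numbers vanish, since the $C_i$ form an unlink and $a\cup b=N(0)$. Define
$$L_6=(a,b,C_1,C_2,C_3,C_4),\qquad L_6'=(a,b,-C_2,-C_1,C_3,C_4).$$
In either link we call the last four components $K_1,\dots,K_4$. Their union is the distinguished sublink of Definition 2.2.

Let $\overline T$ denote the rotation of a tangle $T$ through $\pi$ about the horizontal axis of the page. Sliding the circle past the crossing shows that $\overline Q$ is isotopic, relative to the boundary, to $Q$ with its circle reversed. Thus $L_6'$ is obtained from $L_6$ by the replacement
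$$Q_1+Q_2\ \longmapsto\ \overline Q_2+\overline Q_1.\tag{3.3}$$
Here closed components carry their labels and orientations with them. The labels and orientations of $a$ and $b$ are determined by the rest of the diagram.

**Lemma 3.1.** *Let $M$ be obtained from $L_6$ by adding a possibly empty collection of closed components inside the balls of $Q_1$ and $Q_3$. Let $M'$ be obtained from $M$ by (3.3). Then $M$ and $M'$ have the same linking numbers, and $\Delta_M\equiv\Delta_{M'}$ modulo $2$.*

*Proof.* The component $K_2$ links only $a$ and $b$. By (3.2), its linking numbers are the same in both links.

Delete $K_2$, or perform $+1$ surgery on it. The two sides of (3.3) become $Q_1+[\mp1]$ and $[\mp1]+\overline Q_1$. These are isotopic relative to the boundary by a flype. So in each case the resulting ordered, oriented links are isotopic. This gives equality of the remaining linking numbers, and Lemma 2.3 gives the congruence. $\square$

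### 3.2. L-space surgeries

**Proposition 3.2.** *There is an integer $p_0>8$ with the following property. Surgery on (3.1), with coefficients in $\mathbb Q\cup\{\infty\}$, is an L-space whenever the coefficients of $a$ and $b$ lie in $[p_0,\infty]$ and those of the $C_i$ lie in $[1,\infty]$.*

*Proof.* Perform $+1$ surgery on $i$ of the circles $C_1,C_2$ and on $j$ of the circles $C_3,C_4$, and delete the others. Then $a\cup b$ becomes $N\big(2i-2+\frac{2j-2}{2j-1}\big)$. The possibilities are as follows.

| | $i=0$ | $i=1$ | $i=2$ |
|---|---|---|---|
| $j=0$ | $N(0)$ | $N(2)$ | $N(4)$ |
| $j=1$ | $N(-2)$ | $N(0)$ | $N(2)$ |
| $j=2$ | $N(-4/3)$ | $N(2/3)$ | $N(8/3)$ |

All nine are L-space links with unknotted components:

- $N(0)$ is the unlink, and $N(\pm2)$ and $N(2/3)$ are Hopf links.
- By the classification of two-bridge links, $N(-4/3)=N(4)=T(2,4)$. This is algebraic, hence an L-space link [GN16].
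- $N(8/3)$ is the Whitehead link. Its self-crossing in this diagram is positive, so it is the positively clasped one. It is an L-space link by [Liu17, Example 3.1]; compare [CZZ24, Section 6.4], where it is denoted $K(8,3)$.

Choose $p_0>8$ so that all integral surgeries on these links with coefficients at least $p_0-4$ are L-spaces. Each blow-down lowers the coefficients of $a$ and $b$ by one. The claim therefore holds when $a$ and $b$ have coefficients in $\{p_0,\infty\}$ and the $C_i$ have coefficients in $\{1,\infty\}$.

Throughout the stated range, the linking matrix is positive definite. Indeed, eliminating the rows of the $C_i$ subtracts from the diagonal block of $a\cup b$ at most four symmetric matrices, each of norm at most $2$. Lemma 2.5 completes the proof. $\square$

### 3.3. The Thurston norm

Let $Y=\#^4S^1\times S^2$ be the result of $0$ surgery on the $C_i$. We begin by restricting the planar surfaces in the exterior of (3.1).

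**Lemma 3.3.** *Let $P$ be a connected, oriented, properly embedded planar surface in the exterior of (3.1). Suppose $\partial P$ consists of $0$-framed longitudes of the $C_i$, with algebraic multiplicity $h_i$ on $C_i$. Then $h_1=h_2=h_3=h_4$.*

*Proof.* Let $\Sigma$ be the checkerboard surface for $a\cup b$ containing the region just below the upper closing arc. It consists of a disk above $S$ and a disk below $S$, joined by four bands. The lower disk contains the extra crossing in (3.1). The $i$-th band passes once through $D_i$, and $\Sigma$ is disjoint from the $C_i$.

Thus $\Sigma$ retracts onto a graph with two vertices and four edges joining them. The disks $D_i$ cap off to spheres in $Y$, and these define a map from $Y$ to a wedge of four circles. On the graph, this map identifies the two vertices. It follows that $\pi_1(\Sigma)\to\pi_1(Y)$ is injective.

Cap off $P$ to a sphere in $Y\setminus\partial\Sigma$, transverse to $\Sigma$. Every curve of intersection is null-homotopic in $Y$, and hence bounds a disk in $\Sigma$. Every loop in $\Sigma$ can be homotoped off these disks, so it has intersection number zero with $P$. On the other hand, the loop going up the $i$-th band and down the $j$-th has intersection number $\pm(h_i-h_j)$ with $P$. $\square$

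*Proof of Theorem 1.5.* Proposition 3.2 shows that $L_6$ and $L_6'$ are L-space links. By Lemmas 3.1 and 2.4, their linking numbers and $H$-functions agree.

Let $h=(0,0,1,1,1,1)$. In terms of $(C_1,\dots,C_4)$, this class has multiplicities $(1,1,1,1)$ for $L_6$ and $(-1,-1,1,1)$ for $L_6'$. Both vectors are orthogonal to $\ell_a$ and $\ell_b$. The boundary of a representing surface is therefore null-homologous on the tori around $a$ and $b$. On the torus around each $C_i$, it is homologous to a single $0$-framed longitude.

Take a norm-minimizing surface. Cap off inessential boundary curves, and join adjacent, oppositely oriented boundary curves by annuli. These operations do not increase its Thurston complexity. We may therefore assume that its boundary consists of exactly one longitude of each $C_i$.

A component of positive genus with $k$ boundary circles has $-\chi\ge k$. So the complexity is at least $4$, unless some component with non-empty boundary is planar. By Lemma 3.3, such a component contains all four boundary circles, with equal multiplicities. It then has $-\chi=2$, and it cannot occur for $L_6'$.

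Conversely, the four twice punctured disks $D_i$ give $x_{L_6'}(h)\le4$. The four-holed sphere $S\setminus\bigcup D_i$, suitably oriented, gives $x_{L_6}(h)\le2$. $\square$

**Corollary 3.4.** *There is a grading $s=(s_a,s_b,1,1,1,1)$ such that, for both versions of $G^\circ$,*
$$G^\circ(L_6,s)=0\qquad\text{and}\qquad G^\circ(L_6',s)\ne0.$$

*Proof.* By Theorem 2.1 applied to the $D_i$, every generator of either link has $A_{K_i}\le1$ for all $i$. Consequently, in gradings of the form $(*,*,1,1,1,1)$, both quotients in Definition 2.2 give the same complex $E$. It is free over $\mathbb F[W_a,Z_a,W_b,Z_b]$ on the generators with all four $A_{K_i}$ equal to $1$.

By Theorems 2.1 and 1.5, the maximum of $\sum_iA_{K_i}$ on generators is $3$ for $L_6$ and $4$ for $L_6'$. So $E=0$ for $L_6$, and $E\neq0$ for $L_6'$.

If the latter complex were acyclic, its successive quotients by the four variables would be acyclic too. But the last quotient is non-zero and has vanishing differential. Hence $E$ has non-zero homology in some grading $(s_a,s_b)$. $\square$

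## 4. Removing a component

### 4.1. The link $L^*$

Let $L$ be a link with connected linking graph and a distinguished sublink $K$. Let $c\subset K$ and $a\not\subset K$ be components. Suppose that $c$ bounds a disk $D$, transverse to $L\setminus c$, which meets $a$ in one positive point.

Remove from $D$ a small disk about $D\cap a$. This leaves an annulus from $c$ to a meridian of $a$. Choose a spanning arc of the annulus which misses $L\setminus c$. For odd $m\geq3$, insert $m$ right-handed full twists into the annulus at this arc. Call the resulting annulus $X$, and its new inner boundary $e$. We orient $e$ parallel to $c$.

The twisting does not change the isotopy class of $L$. The knot $e$ has the following properties.

- After $c$ is deleted, $e$ is a meridian of $a$.
- We have $\operatorname{lk}(e,a)=1$ and $\operatorname{lk}(e,c)=m$, and the other linking numbers of $e$ vanish.
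- The annulus $X$ induces the framing $m$ on both $c$ and $e$.

Surgery with coefficient $p\in\mathbb Z$ on $a$ and coefficient $0$ on $e$ yields $S^3$. Let $L^*$ be the image of $L\setminus a$, with the image of $K$ as its distinguished sublink.

**Theorem 4.1.** *Fix $s\in\mathbb H(L)$. If $m$ is sufficiently large, and $p$ is sufficiently large given $m$, then for both versions of $G^\circ$*
$$G^\circ(L^*,s^*)\cong G^\circ(L,s).$$
*Here $s^*\in\mathbb H(L^*)$ depends only on $s$, $m$, $p$ and the linking numbers of $L$.*

### 4.2. The actions of $W_e$ and $Z_e$

**Lemma 4.2.** *There is a constant $B$, independent of $m$, such that:*

1. *$Z_e\colon\mathcal{CFL}(L\cup e,u)\to\mathcal{CFL}(L\cup e,u+\delta_e)$ is a quasi-isomorphism if $u_e\ge u_c+B$ and $u_e\ge\frac{1-m}2$.*
2. *$W_e\colon\mathcal{CFL}(L\cup e,u)\to\mathcal{CFL}(L\cup e,u-\delta_e)$ is a quasi-isomorphism if $u_e\le u_c-B$ and $u_e\le\frac{m-1}2$.*

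*Proof.* The number of points in which $X$ meets $L\setminus c$ is independent of $m$. The punctured annulus represents $\pm(\delta_e-\delta_c)$. By Theorem 2.1, there is a constant $B$, independent of $m$, such that every generator $\mathbf x$ satisfies
$$|A_e(\mathbf x)-A_c(\mathbf x)|\le B.$$

Let $V$ be the cokernel of the injective map in (1). It is spanned by products of a generator $\mathbf x$ with a monomial not divisible by $Z_e$. Such a generator has $A_e(\mathbf x)\ge u_e+1$, and hence $A_c(\mathbf x)>u_c$. The monomial is therefore divisible by $W_c$. The same holds if $u_c$ is decreased, so inverting $W_c$ does not change $V$.

By (H2), $V$ is equivalent to the corresponding cokernel for $(L\setminus c)\cup e$, with $e$-coordinate $u_e+m/2\ge1/2$. This link is a connected sum of $L\setminus c$ with a Hopf link. By (H4), its generators have $A_e=\pm1/2$, so that cokernel is zero. This proves (1).

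The proof of (2) is the same, with $W$ and $Z$ interchanged and the gradings negated. $\square$

### 4.3. Truncating the surgery complex

*Proof of Theorem 4.1.* Take $m/2\ge|s_c|+B+2$. Let $B'$ bound $|A_a|$ on the generators of $\mathcal{CFL}(L\cup e)$, and take $p\ge|s_a|+B'+2$.

Apply Theorem 2.6 with $F=a\cup e$. Then set the variables of $K$ to zero as in Definition 2.2, and write $\mathcal C^\circ_\varepsilon(u)$ for the resulting terms.

Define $u^0\in\mathbb H(L\cup e)$ by $u^0_a=s_a+\frac12$, $u^0_c=s_c+\frac m2$ and $u^0_e=0$, with the other coordinates equal to those of $s$. The value $u^0_e=0$ is allowed because $m$ is odd. Let $s^*$ correspond to the coset of $u^0$. The element $u=u^0+i\Lambda_a+j\Lambda_e$ of this coset has
$$u_a=s_a+\tfrac12+ip+j,\qquad u_e=i,\qquad u_c-u_e=s_c+\big(j+\tfrac12\big)m.\tag{4.1}$$

Place $\mathcal C^\circ_\varepsilon(u)$ at the point
$$(x,y)=\Big(i-\frac{\varepsilon_a}2,\ j+\frac{1-\varepsilon_e}2\Big)\in\big(\tfrac12\mathbb Z\big)^2.$$
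There is exactly one term at each point. By (H2), the term at the origin has homology $G^\circ(L,s)$.

The differential can change $x$ only when $x\in\mathbb Z$, and can change $y$ only when $y\notin\mathbb Z$. Each change is by $\pm\frac12$. The maps $v_a$, $h_a$, $v_e$ and $h_e$ point left, right, down and up, respectively.

Divide the remaining points into four regions:
$$P_1=\{x>0,\ y\ge0\},\quad P_2=\{x\le0,\ y>0\},\quad P_3=\{x<0,\ y\le0\},\quad P_4=\{x\ge0,\ y<0\}.$$
The regions $P_1$ and $P_3$ are subcomplexes, and so is their union with the origin. The quotient by that union is $P_2\oplus P_4$. It therefore suffices to show that each region is acyclic.

We use the following observation. Let $k\in\{a,e\}$ and $\varepsilon_k=0$. Suppose that multiplication by $Z_k$ is a quasi-isomorphism on $\mathcal C^\circ_\varepsilon(u+t\delta_k)$ for every $t\ge-1$. Then on the homology of $\mathcal C^\circ_\varepsilon(u)$,
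$$v_k\text{ is an isomorphism and }h_k=0.\tag{4.2}$$
The first assertion holds because $v_k$ is localization at $Z_k$. For the second, every class has the form $Z_k\xi$, and $W_kZ_k\xi=0$ by (H1). The class therefore vanishes after inverting $W_k$. There is a symmetric statement, with $W_k$ and $-\delta_k$ in place of $Z_k$ and $\delta_k$, in which $v_k$ and $h_k$ exchange roles.

*The regions $P_1$ and $P_3$.* A term of $P_1$ with $\varepsilon_a=0$ has $i\ge1$ and $j\ge0$, so $u_a\ge B'+1$ by (4.1). Multiplication by $Z_a$ is an isomorphism of the reduced model whenever the $a$-coordinate is at least $B'$. Thus (4.2) holds with $k=a$.

Filter $P_1$ by $\varepsilon_e$. Each of the two graded pieces is the cone of $v_a+h_a$, from the product of the terms with $x\in\{1,2,\dots\}$ to the product of those with $x\in\{\frac12,\frac32,\dots\}$. Homology commutes with products, so this map is a quasi-isomorphism. Hence $P_1$ is acyclic.

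In $P_3$, the terms with $\varepsilon_a=0$ have $u_a\le-B'-1$. The same argument applies, with $h_a$ as the isomorphism.

*The regions $P_2$ and $P_4$.* A term of $P_4$ with $\varepsilon_e=0$ has $i\ge0$ and $j\le-1$. By (4.1),
$$u_e\ge0\qquad\text{and}\qquad u_e-u_c\ge B+2.$$
The quotient in Definition 2.2 is computed by an iterated cone of complexes $\mathcal{CFL}(L\cup e,u')$, with $u'_e=u_e$ and $|u'_c-u_c|\le1$. Also, inverting $Z_a$ is a direct limit in the $a$-coordinate. Therefore Lemma 4.2(1) gives the hypothesis of (4.2) with $k=e$, for either value of $\varepsilon_a$.

Filter $P_4$ by $\varepsilon_a$. In each graded piece, $v_e$ identifies the homology of the terms with $y\in\{-\frac12,-\frac32,\dots\}$ with that of the terms with $y\in\{-1,-2,\dots\}$, and $h_e$ vanishes on homology. Hence $P_4$ is acyclic.

In $P_2$, the terms with $\varepsilon_e=0$ have $u_e\le0$ and $u_e-u_c\le-B-2$. The same argument applies, using Lemma 4.2(2) and $h_e$. $\square$

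## 5. 4-component L-space links

### 5.1. The links $L_4$ and $L_4'$

Perform the construction of Section 4.1 at two places in $L_6$.

- Inside $Q_1$, use the disk of $K_1$, the component $a$, and $m$ twists. This gives a knot $e$.
- Inside $Q_3$, use the disk of $K_3$, the component $b$, and $m'$ twists. This gives a knot $e'$.

Both intersections are positive by (3.2). Let $M=L_6\cup e\cup e'$, and let $M'$ be obtained from $M$ by (3.3). Then $M'$ arises from $L_6'$ by the same two constructions.

In each link, perform surgery on $(a,e,b,e')$ with coefficients $(p,0,p',0)$. The result is $S^3$. Let $L_4$ and $L_4'$ be the images of $K_1\cup\dots\cup K_4$. We choose $m,p,m',p'$ successively, each sufficiently large given the preceding ones, with $m$ and $m'$ odd. In particular $m'>m$ and $p,p'\ge p_0$.

**Proposition 5.1.** *There is a grading $s$ in which $HFL^-(L_4)$ and $\widehat{HFL}(L_4)$ both vanish, while $HFL^-(L'_4)$ and $\widehat{HFL}(L'_4)$ are both non-zero.*

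*Proof.* Surgery on $a\cup e$ alone turns $L_6$ and $L_6'$ into 5-component links $L_5$ and $L_5'$ with the same linking numbers. By Corollary 3.4 and Theorem 4.1, there is a grading in which $G^\circ$ vanishes for $L_5$ but not for $L_5'$.

We check that the second surgery is also an instance of Section 4.1. The disk of $K_3$ meets $a$ once. Remove a neighborhood of that point. The new boundary circle is a meridian of $a$, and is joined to $e$ by an annulus running along $a$. This annulus induces the $0$-framing on $e$, and its interior meets the link only in $K_1$. Capping it off in the surgery torus of $e$ gives an embedded disk for $K_3$ in the new $S^3$.

This disk meets $b$ in one positive point, and agrees with the old disk where $e'$ is constructed. Since $b$ and $e'$ have linking number zero with $a$ and $e$, their Seifert framings and linking numbers are unchanged. In particular $b$ still links every $K_i$, so the linking graph is connected.

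We may therefore apply Theorem 4.1 again. Only the distinguished components now remain, so $G^-=HFL^-$ and $\widehat G=\widehat{HFL}$. $\square$

### 5.2. L-space surgeries and the $H$-function

**Proposition 5.2.** *The links $L_4$ and $L_4'$ are L-space links.*

*Proof.* The argument is the same for both links. Let $Y(r)$ be the surgery on $M$ with the above coefficients on $(a,e,b,e')$ and coefficient $r_i$ on $K_i$. We apply Lemma 2.5 with $(k_1,k_2,k_3,k_4)=(m,1,m',1)$.

The pairs $(a,e)$ and $(b,e')$ span orthogonal unimodular blocks of the linking matrix. Eliminating them leaves the quadratic form
$$\sum_ir_ix_i^2+\big(pm^2x_1^2-2mx_1\,\ell_a\cdot x\big)+\big(p'm'^2x_3^2-2m'x_3\,\ell_b\cdot x\big),\tag{5.1}$$
where we set $x_i=0$ if $r_i=\infty$. Completing the square bounds the first parenthesis below by $-(\ell_a\cdot x)^2/p\ge-4|x|^2/p$, and similarly for the second. Since $r_i\ge1$ and $p,p'>8$, the form is positive definite. So every $Y(r)$ is a rational homology sphere.

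Now suppose all $r_i\in\{k_i,\infty\}$. If $r_1=\infty$, then $e$ is a $0$-framed meridian of $a$, and we may delete both.

If $r_1=m$, the annulus $X$ caps off in the surgery torus of $K_1$. This gives a disk bounded by $e$, which meets the remaining components in a single point of $b$. Hence $e$ is isotopic to a meridian of $b$. The disk induces the framing $m$ on $e$, so this meridian has surgery coefficient $-m$.

The same statements hold for $r_3$ and $e'$, with $a$ and $b$ interchanged. After slam-dunk moves, we obtain the following descriptions of $Y(r)$. The coefficients of the $K_i$ are unchanged.

| $(r_1,r_3)$ | Coefficients of $(a,b)$ in a surgery on (3.1) | Additional connected summand |
|---|---|---|
| $(m,m')$ | $(p+1/m',\ p'+1/m)$ | none |
| $(\infty,m')$ | $(\infty,\ p')$ | a lens space |
| $(m,\infty)$ | $(p,\ \infty)$ | a lens space |
| $(\infty,\infty)$ | $(\infty,\ \infty)$ | none |

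Each is an L-space by Proposition 3.2. By Lemma 2.5, so is every $Y(r)$. The surgery coefficients on $L_4$ differ from the $r_i$ by fixed integers, so all large surgeries on $L_4$ are L-spaces. $\square$

**Proposition 5.3.** *The links $L_4$ and $L_4'$ have the same linking numbers, their linking graph is connected, and $H_{L_4}=H_{L_4'}$.*

*Proof.* The linking numbers $l_{ij}$ of either link are the off-diagonal entries of (5.1):
$$l_{12}=l_{14}=m,\qquad l_{23}=-m',\qquad l_{34}=m',\qquad l_{13}=m'-m,\qquad l_{24}=0.\tag{5.2}$$
In particular the linking graph is connected.

By Lemma 3.1, $\Delta_M\equiv\Delta_{M'}$ modulo $2$. The cores of the four surgery tori are homologous, up to sign, to the meridians of $a,e,b,e'$. Writing $\mu_i$ for the meridian of $K_i$, the surgery relations give
$$\mu_a=-m\mu_1,\qquad\mu_e=pm\mu_1-\sum_i\ell_{a,i}\mu_i,$$
and similarly for $\mu_b$ and $\mu_{e'}$. These classes are non-zero, and are the same for both links. By (2.1), $\Delta_{L_4}\equiv\Delta_{L'_4}$ modulo $2$. Proposition 5.2 and Lemma 2.4 now give $H_{L_4}=H_{L_4'}$. $\square$

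### 5.3. Proof of Theorem 1.2

For $n=4$, the theorem follows from Propositions 5.1, 5.2 and 5.3. The links are non-split because their linking graph is connected.

Suppose $L$ and $L'$ satisfy the theorem and have connected linking graph. Add a meridian $\mu$ to the first component of each. This is a connected sum with a Hopf link, and the linking graph remains connected.

Fix large integral coefficients on $L$. The coefficients $1$ and $\infty$ on $\mu$ both give large surgeries on $L$, and the linking matrix is positive definite for every coefficient at least $1$. By Lemma 2.5, $L\cup\mu$ is an L-space link, and so is $L'\cup\mu$.

By (H4), the Alexander graded Poincaré polynomials of $\widehat{HFL}$ are multiplied by the same non-zero polynomial, so (3) persists. By (H3), the Alexander polynomials still agree up to sign, so Lemma 2.4 gives (1).

Finally, when $s_\mu\ll0$, multiplication by $W_\mu$ is an isomorphism of the reduced model. The cone of $Z_\mu$ is then isomorphic to the cone of $U_\mu$. By (H1) and (H2), $HFL^-(L\cup\mu,s)$ has twice the dimension of $HFL^-(L,s')$, where $s'_j=s_j+\frac12\operatorname{lk}(\mu,K_j)$. The same holds for $L'$, so (2) persists. Induction on $n$ completes the proof. $\square$

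*Proof of Corollary 1.3.* For $n\le3$, both statements follow from [GN15, Theorem 1.5.1]. For $n\ge4$, Theorem 1.2 contradicts the first statement. The links $L$ and $L'$ have the same $E^2$ page in the grading $s$ of Theorem 1.2(2), and this page is non-zero because $HFL^-(L',s)\neq0$. Since $HFL^-(L,s)=0$, the spectral sequence for $L$ does not collapse there. $\square$

**Remark 5.4.** The links $L_4$ and $L_4'$ are not isotopic as unordered, unoriented links. An isotopy would give a signed permutation preserving (5.2). It preserves $\{2,4\}$, the only pair with linking number zero, and it fixes $1$ and $3$ because $m\neq m'$. It cannot interchange $2$ and $4$, since $l_{12}l_{23}l_{13}$ and $l_{14}l_{34}l_{13}$ have opposite signs. As the linking graph is connected, it preserves all orientations or reverses all of them. By (H4), this contradicts Proposition 5.1.

## References

[Ago23] I. Agol, *Chainmail links and L-spaces*, arXiv:2306.10918.

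[BLZ22] M. Borodzik, B. Liu and I. Zemke, *Lattice homology, formality, and plumbed L-space links*, arXiv:2210.15792.

[CZZ24] D. Chen, I. Zemke and H. Zhou, *L-space satellite operators and knot Floer homology*, arXiv:2412.05755.

[Gab86] D. Gabai, *Genera of the arborescent links*, Mem. Amer. Math. Soc. 59 (1986).

[GN15] E. Gorsky and A. Némethi, *Lattice and Heegaard Floer homologies of algebraic links*, Int. Math. Res. Not. (2015); arXiv:1301.7636.

[GN16] E. Gorsky and A. Némethi, *Links of plane curve singularities are L-space links*, Algebr. Geom. Topol. 16 (2016), 1905–1912.

[HSZ26] K. Hendricks, M. Stoffregen and I. Zemke, *Link Floer homology, nonformality, and the Borromean rings*, arXiv:2608.25295.

[Liu17] Y. Liu, *L-space surgeries on links*, Quantum Topol. 8 (2017), 505–570.

[Liu19] B. Liu, *Heegaard Floer homology of L-space links with two components*, Pacific J. Math. 298 (2019), 83–112.

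[MO10] C. Manolescu and P. Ozsváth, *Heegaard Floer homology and integer surgeries on links*, arXiv:1011.1317.

[OS04] P. Ozsváth and Z. Szabó, *Knot Floer homology, genus bounds, and mutation*, Topology Appl. 141 (2004), 59–85.

[OS05] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005), 1281–1300.

[OS08a] P. Ozsváth and Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008), 615–692.

[OS08b] P. Ozsváth and Z. Szabó, *Link Floer homology and the Thurston norm*, J. Amer. Math. Soc. 21 (2008), 671–709.

[Tur02] V. Turaev, *Torsions of 3-dimensional manifolds*, Progress in Mathematics 208, Birkhäuser, 2002.

[Zem23] I. Zemke, *A general Heegaard Floer surgery formula*, arXiv:2308.15658.
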